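\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}{Notation}

\title{A short proof of non-conservation of dimension\\ in divergence-free transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fefferman, Pooley and Rodrigo showed that a continuous, compactly supported, divergence-free velocity in $\RR^2$ can instantly spread a point mass over a set of any Hausdorff dimension $h\in(1,2]$. We give a short proof. For $h<2$ the velocity is $r'(t)\,b(x/r(t))$, where $b$ is a time-independent, Lipschitz, divergence-free field that equals the identity on a Cantor set. For $h=2$ it is a sum of such velocities with disjoint supports.

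In all cases, including $h=2$, the velocity is locally Lipschitz away from a single point of space-time, and belongs to $L^\infty_tW^{1,p}_x$ for every finite $p$.

We also recover the two theorems of the same authors on active scalar systems, using an explicit self-similar solution.
\end{abstract}

\section{Introduction}

A quantity $\omega$ carried by a divergence-free velocity $u$ on $\RR^d$ obeys the continuity equation
\begin{equation}\label{eqCE}
\p_t\omega+\nabla\cdot(\omega u)=0,
\end{equation}
whose characteristics are the solutions of
\begin{equation}\label{eqODE}
\p_tX=u(t,X).
\end{equation}
When $u$ is Lipschitz, these curves form a flow of bi-Lipschitz maps, and the Hausdorff dimension of $\supp\omega(t)$ is constant. When $u$ is compactly supported and lies only in $L^1_tW^{1,1}_x$, there is still a unique regular Lagrangian flow, by the theory of DiPerna and Lions \cite{DL}. This flow preserves volume, but that places little restriction on null sets.

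Aizenman \cite{Aiz} gave an early example of a bounded divergence-free field in three dimensions that sends segments to points. Alberti, Crippa and Mazzucato \cite{ACM} showed that a planar Sobolev field can collapse a segment and then open it again. Fefferman, Pooley and Rodrigo \cite{FPR} proved that a point can open into a set of any dimension $h\in(1,2]$. More recently, Kumar \cite{Kum}, Bru\`e, M.~Colombo and Kumar \cite{BCK}, and R.~Colombo and Kumar \cite{CK} have used Cantor constructions for a different purpose, namely to make trajectories non-unique on sets of positive measure.

The proof in \cite{FPR} starts from a self-similar tree. A time-dependent velocity is assembled from bump fields carried by moving similarities, and a computation of the trajectories on each branch shows that it shrinks the tree by a fixed factor. Infinitely many rescaled copies are concatenated, and time is then reversed. The case $h=2$ requires a second, auxiliary flow, and the contraction rates of a sequence of trees have to be synchronised.

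In Section \ref{secPassive} we replace these steps by the following observation. If $\nabla\cdot b=0$ and $b(a)=a$ for all $a$ in a set $S$, then
\[
u(t,x)=r'(t)\,b\bigl(x/r(t)\bigr)
\]
is divergence free, and $X(t)=r(t)a$ solves \eqref{eqODE} for every $a\in S$. The function $r$ is at our disposal, and if $r(0)=0$ then all these trajectories start at the origin. A suitable $b$ comes from one application of the contraction mapping theorem. Apart from this, we use only the classical formula for the dimension of a self-similar set.

Several ingredients come from earlier work. From \cite{FPR} we keep the idea of translating all generations of a self-similar set at once, by fields whose gradients have disjoint supports, and the idea of reaching $h=2$ through dimensions $h_k\to2$. Self-similar velocities are defined as fixed points in \cite{BCK,CK}. The existence of $b$ is a prescribed gradient problem of the kind studied by Alberti \cite{Alb}: it asks for a $C^{1,1}$ stream function with gradient $(x_2,-x_1)$ on $S$. Balogh \cite{Bal} constructed such functions, on sets of dimension arbitrarily close to $2$, in his work on characteristic sets in the Heisenberg group (see also \cite{AMM}). Our contribution is the reduction to this stationary problem, which we solve directly in Proposition \ref{propProfile}.

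In Sections \ref{secActive2} and \ref{secActive3} we turn to active scalars, where $u$ is obtained from $\omega$ by convolution. As in \cite{FPR}, we use a kernel that is homogeneous of degree $1/2$ near the origin, and pass to $\RR^3$ by taking a product with a segment. The solution is again a dilation and can be written down, so no approximation or compactness argument is needed.

\medskip
We now state the results, using the notions of solution from \cite{FPR}.

\begin{definition}\label{defWeak}
Let $u\in C([0,T]\times\RR^2;\RR^2)$ be weakly divergence free. A family $\omega(t)$ of locally finite Borel measures is \emph{weakly advected} by $u$ if
\begin{equation}\label{eqWeak}
\int_0^T\!\!\int(\p_t\phi+u\cdot\nabla\phi)\dd\omega(t)\dd t=\Bigl[\int\phi(t,\cdot)\dd\omega(t)\Bigr]_{t=0}^{t=T}
\end{equation}
for every $\phi\in C_c^\infty([0,T]\times\RR^2)$. On the time interval $[0,\infty)$ we require this for every $T>0$.
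\end{definition}

The main theorem is proved in Section \ref{secPassive}.

\begin{theorem}\label{thmMain}
Let $h\in(0,2]$. There are a uniformly continuous, weakly divergence-free $u\in C_c([0,\infty)\times\RR^2;\RR^2)$ and probability measures $\omega(t)$, weakly advected by $u$, such that:
\begin{enumerate}
\item[(i)] $\omega(0)=\delta_0$, and $\dim_H\supp\omega(t)=h$ for every $t>0$;
\item[(ii)] $u$ is locally Lipschitz in $([0,\infty)\times\RR^2)\setminus\{(0,(0,0))\}$;
\item[(iii)] $u\in L^\infty(0,\infty;W^{1,p}(\RR^2))$ for every $p\in[1,\infty)$.
\end{enumerate}
\end{theorem}

This contains Theorems 2 and 3 of \cite{FPR} and the Sobolev bounds that accompany them. In particular, $u$ has a unique regular Lagrangian flow. For $h=2$, property (ii) is stronger than the statement in \cite{FPR}, which excludes the whole line $[0,\infty)\times\{(0,0)\}$.

Section \ref{secActive2} gives the following form of \cite[Theorem 4]{FPR}.

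\begin{theorem}\label{thmActive2}
There are a kernel $K\in C_c(\RR^2;\RR^2)$ and probability measures $\omega(t)$, $t\in[0,1]$, weakly advected by $u(t)=K\ast\omega(t)$, with
\[
\supp\omega(t)=[0,t^2]\times\{0\}.
\]
The velocity is continuous, compactly supported and weakly divergence free, and it lies in $L^\infty(0,1;W^{1,p})$ for $1\le p<4$.
\end{theorem}

In Section \ref{secActive3} we consider the equation with stretching,
$\p_t\Omega+(U\cdot\nabla)\Omega=(\Omega\cdot\nabla)U$, and recover \cite[Theorem 6]{FPR}.

\begin{definition}\label{defWeak3}
Let $U\in C([0,T]\times\RR^3;\RR^3)$, and let $\Omega(t)$ be locally finite $\RR^3$-valued measures whose distributional divergences are locally finite measures. Then $\Omega$ is \emph{weakly advected} by $U$ if
\begin{multline}\label{eqWeak3}
\int_0^T\!\!\int\bigl(\p_t\phi+(U\cdot\nabla)\phi\bigr)\cdot\dd\Omega(t)\dd t-\Bigl[\int\phi(t,\cdot)\cdot\dd\Omega(t)\Bigr]_{t=0}^{t=T}\\
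=\int_0^T\Bigl(\int\bigl((\nabla\phi)^\top U\bigr)\cdot\dd\Omega(t)+\langle\phi\cdot U,\nabla\cdot\Omega(t)\rangle\Bigr)\dd t
\end{multline}
for every $\phi\in C_c^\infty([0,T]\times\RR^3;\RR^3)$. Here $((\nabla\phi)^\top U)_j=U\cdot\p_j\phi$.
\end{definition}

\begin{theorem}\label{thmActive3}
There are a kernel $\cK\in C_c(\RR^3;\RR^{3\times3})$ and finite $\RR^3$-valued measures $\Omega(t)$, $t\in[0,1]$, with finite distributional divergence, that are weakly advected by $U(t)=\cK\ast\Omega(t)$ and satisfy
\[
\supp\Omega(t)=[0,t^2]\times\{0\}\times[0,1].
\]
The velocity $U$ has the properties listed at the end of Theorem \ref{thmActive2}.
\end{theorem}

\section{Flows that dilate a fractal}\label{secPassive}

This section proves Theorem \ref{thmMain}, first for $h<2$ and then for $h=2$. We pass from trajectories to weak solutions in the standard way.

\begin{lemma}\label{lemPush}
Let $u$ be as in Definition \ref{defWeak}, and let $\mu$ be a probability measure with compact support $A\subset\RR^d$. If $X\in C([0,T]\times A;\RR^2)$ satisfies \eqref{eqODE} for every $a\in A$, then the push-forward $X(t,\cdot)\#\mu$ is weakly advected by $u$ and has support $X(t,A)$.
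\end{lemma}
\begin{proof}
By the chain rule,
\[
\frac{\mathrm d}{\mathrm dt}\phi(t,X(t,a))=(\p_t\phi+u\cdot\nabla\phi)(t,X(t,a)).
\]
Integrating against $\mathrm dt\dd\mu(a)$ gives \eqref{eqWeak}. The support is $X(t,A)$ because $X(t,\cdot)$ is continuous and $A$ is compact.
\end{proof}

\subsection{Notation and the Cantor set \texorpdfstring{$S$}{S}}

\begin{notation}
Fix $h\in(0,2)$, and set $\lambda\coloneqq4^{-1/h}<1/2$ and $Q\coloneqq[1,2]^2$. For $i=1,\dots,4$ let
\[
F_i(x)\coloneqq\lambda x+c_i,
\]
where $c_i\in\RR^2$ is chosen so that $Q_i\coloneqq F_i(Q)$ is concentric with the $i$th quarter of $Q$.
\end{notation}

The four closed squares $Q_i$ are disjoint and lie in the interior of $Q$, and $4\lambda^h=1$. By the theorem of Moran and Hutchinson \cite[Sections 3.1 and 5.3]{Hut}, there is therefore a compact set $S\subset Q$ with
\begin{equation}\label{eqS}
S=\bigcup_{i=1}^4F_i(S),\qquad 0<\mathcal H^h(S)<\infty.
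\end{equation}
In particular $\dim_HS=h$. Let $\mu$ be the restriction of $\mathcal H^h$ to $S$, normalised to have mass $1$. Every neighbourhood of a point of $S$ contains a scaled copy of $S$ lying in $S$, so $\supp\mu=S$.

\subsection{The stationary field}

\begin{proposition}\label{propProfile}
There is a Lipschitz, weakly divergence-free field $b:\RR^2\to\RR^2$, vanishing outside $Q$, such that $b(a)=a$ for every $a\in S$.
\end{proposition}
\begin{proof}
Write $\nabla^\perp=(-\p_2,\p_1)$. Choose a smooth function $\psi$, supported in $Q$, that agrees near each $Q_i$ with the linear function whose perpendicular gradient is $c_i$. Then $v\coloneqq\nabla^\perp\psi$ is smooth and divergence free, and $v=c_i$ on $Q_i$. Let $L$ be its Lipschitz constant.

Let $\cB$ be the set of $L$-Lipschitz, weakly divergence-free fields that vanish outside $Q$. It contains $0$ and is complete in the uniform norm. For $b\in\cB$ put
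\[
\cT b\coloneqq v+\lambda\sum_{i=1}^4b\circ F_i^{-1}.
\]
This field is Lipschitz and weakly divergence free, and vanishes outside $Q$. Since $b\circ F_i^{-1}$ vanishes outside $Q_i$,
\begin{equation}\label{eqT}
\cT b=F_i\circ b\circ F_i^{-1}\ \text{ on }Q_i,\qquad \cT b=v\ \text{ outside }\bigcup_iQ_i.
\end{equation}
Hence $|\nabla\cT b|\le L$ almost everywhere (in operator norm), and $\cT b\in\cB$. Also by \eqref{eqT}, $\cT$ multiplies uniform distances by $\lambda$, so it has a fixed point $b\in\cB$.

For this $b$, \eqref{eqT} says that $b\circ F_i=F_i\circ b$ on $Q$. Thus
\[
b(F_i(a))-F_i(a)=\lambda\bigl(b(a)-a\bigr),\qquad a\in Q.
\]
By \eqref{eqS}, the number $M\coloneqq\max_{a\in S}|b(a)-a|$ satisfies $M=\lambda M$, so $M=0$.
\end{proof}

Note that $|b|\le L$, because $b$ vanishes on $\p Q$, and that $L\ge1$, because $b$ is the identity on $S$.

\subsection{A flow dilating \texorpdfstring{$S$}{S} from \texorpdfstring{$0$}{0}}

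\begin{notation}
Call $r\in C^1([0,\infty))$ a \emph{scale} if $r(0)=r'(0)=0$, $r(t)>0$ for $t>0$, and $r'$ is non-negative, Lipschitz and supported in $[0,1]$. Given a scale $r$, let $\omega(t)$ be the push-forward of $\mu$ under $a\mapsto r(t)a$, and set
\begin{equation}\label{eqU}
u(t,x)\coloneqq r'(t)\,b\bigl(x/r(t)\bigr)\quad(t>0),\qquad u(0,x)\coloneqq0.
\end{equation}
\end{notation}

By scaling, $u(t)$ is weakly divergence free, and for $t>0$ and $1\le p<\infty$,
\begin{equation}\label{eqBounds}
\supp u(t)\subset r(t)Q,\quad \|u(t)\|_{L^\infty}\le Lr'(t),\quad \|\nabla u(t)\|_{L^p}\le L\frac{r'(t)}{r(t)}\,r(t)^{2/p}.
\end{equation}

\begin{lemma}\label{lemScale}
For any scale $r$, the pair $(u,\omega)$ has all the properties in Theorem \ref{thmMain}, except possibly (iii).
\end{lemma}
\begin{proof}
Formula \eqref{eqU} shows that $u$ is locally Lipschitz where $t>0$. By \eqref{eqBounds}, as $t\to0$ the field $u(t)$ tends to zero uniformly and its support shrinks to the origin. So $u$ is continuous, and it vanishes near each point $(0,x)$ with $x\ne0$. This gives (ii). Being supported in $[0,1]\times[0,2r(1)]^2$, it is uniformly continuous.

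For $a\in S$ and $t>0$, Proposition \ref{propProfile} gives
\[
u(t,r(t)a)=r'(t)\,b(a)=\p_t\bigl(r(t)a\bigr),
\]
and all three expressions vanish at $t=0$. By Lemma \ref{lemPush}, $\omega$ is weakly advected by $u$ and $\supp\omega(t)=r(t)S$. This gives (i).
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thmMain} for $h<2$)]
Apply Lemma \ref{lemScale} to any scale with $r(t)=e^{-1/t}$ for small $t>0$. For such $t$ the last bound in \eqref{eqBounds} is $Lt^{-2}e^{-2/(pt)}$, which is bounded, so (iii) holds too.
\end{proof}

\subsection{The case of full dimension}

For $h=2$ we add together a sequence of these examples. The scales are chosen so that the supports are disjoint and the $k$th example comes to rest at time $1/k$.

\begin{notation}
For $k\ge1$, let $S_k$, $\mu_k$, $b_k$ and $L_k$ be the objects constructed above for the dimension $2-1/k$. Define
\[
\varepsilon_k\coloneqq e^{-(L_1+\dots+L_k)},\qquad r_k(t)\coloneqq\varepsilon_k\int_0^t(1-ks)_+\,s^{-2}e^{-1/s}\dd s .
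\]
Each $r_k$ is a scale. Let $(u_k,\omega_k)$ be the pair built from $b_k$, $\mu_k$ and $r_k$.
\end{notation}

The factor $(1-ks)_+$ is non-increasing in both $k$ and $s$. Since $2\varepsilon_{k+1}<\varepsilon_k$ and $\int_0^ts^{-2}e^{-1/s}\dd s=e^{-1/t}$, it follows that
\begin{equation}\label{eqRk}
2r_{k+1}(t)<r_k(t),\qquad t^2r_k'(t)\le r_k(t)\le\varepsilon_ke^{-1/t}\qquad(t>0).
\end{equation}
Moreover, for $\theta>0$,
\begin{equation}\label{eqSum}
\sum_{k\ge1}L_k\varepsilon_k^\theta\le\int_0^\infty e^{-\theta s}\dd s=\frac1\theta,
\end{equation}
as the left-hand side is a lower Riemann sum with steps $L_k$.

\begin{proof}[Proof (of Theorem \ref{thmMain} for $h=2$)]
Set
\[
u\coloneqq\sum_{k\ge1}u_k,\qquad\omega\coloneqq\sum_{k\ge1}2^{-k}\omega_k.
\]
Since $u_k(t)=0$ for $t\ge1/k$, the first sum is locally finite where $t>0$. There $u$ is therefore weakly divergence free and locally Lipschitz, and it vanishes for $t\ge1$. By \eqref{eqBounds}, \eqref{eqRk} and \eqref{eqSum}, we have $\supp u(t)\subset[0,2e^{-1/t}]^2$ and
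\[
\|u(t)\|_{L^\infty}\le t^{-2}e^{-1/t},\qquad\|\nabla u(t)\|_{L^p}\le\frac p2\,t^{-2}e^{-2/(pt)}.
\]
This proves (iii). Compact support, uniform continuity and (ii) follow as in Lemma \ref{lemScale}.

For $t>0$ the squares $r_k(t)Q=[r_k(t),2r_k(t)]^2$ are disjoint, by \eqref{eqRk}. Hence $u(t)=u_k(t)$ on $\supp\omega_k(t)$, and each $\omega_k$ is weakly advected by $u$. Summing \eqref{eqWeak} with weights $2^{-k}$, so is $\omega$. Finally, $\omega(0)=\delta_0$, while for $t>0$ the support of $\omega(t)$ contains every $r_k(t)S_k$ and so has dimension $2$.
\end{proof}

The Lagrangian form of the result in \cite{FPR} also follows, for every $h\in(0,2]$. The continuous field $-u(1-t,x)$ is Lipschitz on $[0,T]\times\RR^2$ for each $T<1$, so its forward trajectories are unique on $[0,1]$. They carry the compact set $\supp\omega(1)$ onto $\supp\omega(1-t)$, which has dimension $h$ for $t<1$ and is the origin at $t=1$.

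\section{Active scalars: A segment in \texorpdfstring{$\RR^2$}{R2}}\label{secActive2}

A measure evolves by dilation when the velocity it generates is a multiple of the identity on its support. This is how similarity solutions of aggregation equations are found (see \cite{Don}, for example). The computation is easiest for a kernel that acts to one side only along the axis. Unlike the kernel chosen in \cite{FPR}, ours is therefore not odd; the theorem there imposes no symmetry.

\begin{proof}[Proof (of Theorem \ref{thmActive2})]
Take $\chi\in C_c^\infty(\RR^2)$ with $\chi(x)=1$ for $|x|\le2$, and put
\[
\kappa(x)\coloneqq-\frac4\pi\,\frac{x_2(|x|+x_1)}{|x|^{1/2}}\,\chi(x),\qquad \kappa(0)\coloneqq0,\qquad K\coloneqq\nabla^\perp\kappa.
\]
The function $\kappa$ is smooth away from the origin and homogeneous of degree $3/2$ near it. Thus $K$ is continuous, compactly supported and weakly divergence free. Also $|\nabla K(x)|\le C|x|^{-1/2}$, so $K\in W^{1,p}$ for $1\le p<4$. On the horizontal axis,
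\[
K(s,0)=\Bigl(\frac8\pi\sqrt{s_+},\,0\Bigr),\qquad|s|\le1.
\]

For $t,a\in[0,1]$ let $X(t,a)\coloneqq(t^2a^2,0)$, and let $\omega(t)$ be the push-forward of Lebesgue measure on $[0,1]$ under $X(t,\cdot)$. The velocity
\[
u(t,x)=\int_0^1K\bigl(x-X(t,\beta)\bigr)\dd\beta
\]
is continuous in $(t,x)$. As an average of translates of $K$, it is compactly supported and weakly divergence free, with $\|u(t)\|_{W^{1,p}}\le\|K\|_{W^{1,p}}$. Since a quarter disc of radius $a$ has area $\pi a^2/4$,
\[
u(t,X(t,a))=\Bigl(\frac{8t}\pi\int_0^a\sqrt{a^2-\beta^2}\dd\beta,\,0\Bigr)=(2ta^2,0)=\p_tX(t,a).
\]
Lemma \ref{lemPush} completes the proof.
\end{proof}

\section{Active scalars: A rectangle in \texorpdfstring{$\RR^3$}{R3}}\label{secActive3}

We write points of $\RR^3$ as $(x,z)\in\RR^2\times\RR$, and keep $K$, $u$ and $\omega$ from Section \ref{secActive2}.

\begin{proof}[Proof (of Theorem \ref{thmActive3})]
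Take $\zeta\in C_c^\infty(\RR)$ with $\zeta=1$ on $[-1,1]$, and define
\[
\Omega(t)\coloneqq e_3\,\bigl(\omega(t)\otimes\mathbf 1_{[0,1]}\dd z\bigr),\qquad \cK(x,z)\xi\coloneqq\xi_3\,\zeta(z)\,(K(x),0)\quad(\xi\in\RR^3).
\]
Then $\Omega(t)$ has the stated support, and $\nabla\cdot\Omega(t)=\omega(t)\otimes(\delta_0-\delta_1)$ is a finite measure. The velocity is
\[
U(t,x,z)=(u(t,x),0)\int_0^1\zeta(z-s)\dd s .
\]
It inherits the required properties from $u$, and equals $(u(t,x),0)$ when $z\in[0,1]$.

We claim that both sides of \eqref{eqWeak3} vanish. For the left-hand side, apply \eqref{eqWeak} to $\phi_3(\cdot,\cdot,z)$ and integrate over $z\in[0,1]$. For the right-hand side, use the fact that $U$ is independent of $z\in[0,1]$ to get
\[
\int\bigl((\nabla\phi)^\top U\bigr)\cdot\dd\Omega(t)=\int\!\!\int_0^1\p_z(\phi\cdot U)\dd z\dd\omega(t)=-\langle\phi\cdot U,\nabla\cdot\Omega(t)\rangle.\qedhere
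\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aiz} M.~Aizenman, On vector fields as generators of flows: a counterexample to Nelson's conjecture, \emph{Ann. of Math.} 107 (1978), 287--296.

\bibitem{Alb} G.~Alberti, A Lusin type theorem for gradients, \emph{J. Funct. Anal.} 100 (1991), 110--118.

\bibitem{ACM} G.~Alberti, G.~Crippa and A.~L.~Mazzucato, Exponential self-similar mixing by incompressible flows, \emph{J. Amer. Math. Soc.} 32 (2019), 445--490.

\bibitem{AMM} G.~Alberti, A.~Massaccesi and A.~Merlo, Tangency sets of non-involutive distributions and unrectifiability in Carnot--Carath\'eodory spaces, arXiv:2503.01373.

\bibitem{Bal} Z.~M.~Balogh, Size of characteristic sets and functions with prescribed gradient, \emph{J. Reine Angew. Math.} 564 (2003), 63--83.

\bibitem{BCK} E.~Bru\`e, M.~Colombo and A.~Kumar, Sharp nonuniqueness in the transport equation with Sobolev velocity field, arXiv:2405.01670.

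\bibitem{CK} R.~Colombo and A.~Kumar, Sharpness of the Osgood criterion for the continuity equation with divergence-free vector fields, arXiv:2601.12096.

\bibitem{DL} R.~J.~DiPerna and P.-L.~Lions, Ordinary differential equations, transport theory and Sobolev spaces, \emph{Invent. Math.} 98 (1989), 511--547.

\bibitem{Don} H.~Dong, On similarity solutions to the multidimensional aggregation equation, arXiv:1102.0177.

\bibitem{FPR} C.~L.~Fefferman, B.~C.~Pooley and J.~L.~Rodrigo, Non-conservation of dimension in divergence-free solutions of passive and active scalar systems, \emph{Arch. Ration. Mech. Anal.} 242 (2021). Theorem numbers refer to arXiv:1905.05728.

\bibitem{Hut} J.~E.~Hutchinson, Fractals and self similarity, \emph{Indiana Univ. Math. J.} 30 (1981), 713--747.

\bibitem{Kum} A.~Kumar, Nonuniqueness of trajectories on a set of full measure for Sobolev vector fields, arXiv:2301.05185.

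\end{thebibliography}

\end{document}
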